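\documentclass[reqno]{amsart}

\usepackage{amssymb}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand\R{{\mathbb R}}
\newcommand\Tma{T_{\mathrm{max}}}
\newcommand\Tsem{{\mathcal T}}
\newcommand\Loc{{\mathrm{loc}}}

\title[Stability of blowup at arbitrary mass]{Stability of blowup at arbitrary mass for the critical Ginzburg-Landau and Schr\"odinger equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove an a priori estimate for the $H^1$ solutions of $e^{-i\theta}u_t=\Delta u+|u|^{4/N}u$ on $\R^N$, uniform in $-\pi/2\le\theta\le\pi/2$. It shows that a solution which contracts at a nearly self-similar rate through sufficiently many scales must blow up. It follows that every log-log blow-up solution of the mass-critical nonlinear Schr\"odinger equation is stable, in the sense that the blow-up time is continuous with respect to both the initial value and $\theta$. This holds in every dimension, with no assumption on the mass, energy, symmetry or blow-up profile. If $N\ge6$, the same is true of every blow-up solution which fails to satisfy the pseudo-conformal lower bound $\|\nabla u(t)\|_{L^2}\ge c/(T-t)$.
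\end{abstract}

\maketitle

\section{Introduction}

We study the maximal existence time $\Tma(\theta,u_0)\in(0,\infty]$ of the Cauchy problem
\begin{equation}\label{GL}\tag{GL}
\begin{cases}
e^{-i\theta}u_t=\Delta u+|u|^\alpha u,\\
u(0)=u_0\in H^1(\R^N),
\end{cases}
\end{equation}
where $N\ge1$ and
\[
\alpha=\frac4N,\qquad -\frac\pi2\le\theta\le\frac\pi2 .
\]
This family joins the nonlinear heat equation ($\theta=0$) to the mass-critical nonlinear Schr\"odinger equation ($\theta=\pm\pi/2$). The local theory shows that $\Tma$ is lower semicontinuous. Our question is whether it is continuous, that is, whether a singularity persists when $u_0$ and $\theta$ are slightly changed. We write $\|\cdot\|$ for the norm of $L^2(\R^N)$, and we set $p=\alpha+2$ and
\[
E(w)=\frac12\int_{\R^N}|\nabla w|^2-\frac1p\int_{\R^N}|w|^p .
\]

Cazenave, Dickstein and Weissler~\cite{CDW} proposed to treat blowup for all values of $\theta$ within one theory. They proved that negative energy solutions blow up when $|\theta|<\pi/2$. For radial data of negative energy and $N\ge2$, they also proved that $\Tma(\theta,u_0)$ stays bounded as $\theta\to\pm\pi/2$. (They allow other powers $\alpha$; see also~\cite{CS}.) Their argument does not identify the limit of $\Tma(\theta,u_0)$. Neither do the theorems on the inviscid limit, which stop short of the Schr\"odinger blow-up time, see~\cite{Wu,GXZ}.

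For the subcritical heat equation, continuity of the blow-up time with respect to $u_0$ is classical~\cite{BC,Qu}. For the Schr\"odinger equation it is false. If $Q$ is the ground state of $\Delta Q-Q+Q^{\alpha+1}=0$, then
\begin{equation}\label{fS}
(1-t)^{-\frac N2}\,e^{\frac{i}{1-t}-\frac{i|x|^2}{4(1-t)}}\,Q\Bigl(\frac x{1-t}\Bigr)
\end{equation}
is a solution for $\theta=\pi/2$ which blows up at $t=1$, while all solutions of smaller mass are global~\cite{We}. The solutions of Bourgain and Wang~\cite{BW} give further unstable examples~\cite{MRS}.

For masses slightly above $\|Q\|^2$, the situation was clarified by Perelman~\cite{Pe}, Merle and Rapha\"el~\cite{MR1,MR2,MR3} and Rapha\"el~\cite{Ra}. In that range, a solution of the Schr\"odinger equation which blows up at time $T$ satisfies either the log-log law
\begin{equation}\label{fLL}
\|\nabla u(t)\|^2\approx\frac{\log|\log(T-t)|}{T-t},
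\end{equation}
or the pseudo-conformal lower bound
\begin{equation}\label{fPC}
\liminf_{t\uparrow T}\,(T-t)\|\nabla u(t)\|>0 .
\end{equation}
The first regime is open in $H^1(\R^N)$, and the blow-up time is continuous on it. The proofs linearize the equation around $Q$. They use a spectral property which is proved for $N=1$ and has been checked numerically in low dimensions~\cite{FMR}. The extensions to rough data~\cite{CR,MMSZ} and to several blow-up points~\cite{Fa} also require each concentrating bubble to be close to $Q$.

For arbitrary mass no such linearization is available, since the possible blow-up profiles are unknown. There has been recent progress nonetheless. Liu~\cite{Liu} proved that all negative energy solutions blow up, removing the hypotheses of finite variance or symmetry of~\cite{Gl,OT}. The limit of $|u(t)|^2$ at the blow-up time is described in~\cite{MD}. Kwak and Kwon~\cite{KK} excluded self-similar blowup, and proved that radial solutions in dimension $N\ge2$ concentrate, on average, at least at the rate~\eqref{fLL}. These results do not say whether a given singularity survives a perturbation. Even for negative energy, they leave open the possibility that nearby solutions blow up much later.

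Our main result is the following a priori estimate.

\begin{thm}\label{eMain}
For every $M>0$ there exists $C_*=C_*(N,M)$ with the following property. Let $|\theta|\le\pi/2$, $T>0$ and $u_0\in H^1(\R^N)$ satisfy
\[
\|u_0\|^2\le M,\qquad T E(u_0)\le M,
\]
and let $u$ be the corresponding solution of~\eqref{GL}. If $\Tma(\theta,u_0)>2T$, then
\begin{equation}\label{fMain}
\int_0^T\frac{\|\nabla u(t)\|^2}{1+(T-t)^2\|\nabla u(t)\|^4}\,dt\le C_* .
\end{equation}
\end{thm}

Theorem~\ref{eMain} is also a blow-up criterion, which is the same for all $\theta$ and allows positive energy: if the integral in~\eqref{fMain} exceeds $C_*$, then $\Tma\le2T$. This integral counts the dyadic ranges of $T-t$ in which $\|\nabla u(t)\|^2$ is comparable to the self-similar value $1/(T-t)$. A large gradient alone cannot force blowup, as the perturbations of~\eqref{fS} show.

Since $C_*$ depends neither on $\theta$ nor on the particular solution, we can pass to the limit in~\eqref{fMain}. This gives the stability of blowup.

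\begin{thm}\label{eStab}
Let $\theta=\pm\pi/2$ and $u_0\in H^1(\R^N)$. Suppose that the solution $u$ of~\eqref{GL} blows up at time $T<\infty$ and that
\begin{equation}\label{fDini}
\int_0^T\frac{dt}{(T-t)^2\|\nabla u(t)\|^2}=\infty .
\end{equation}
Then $\Tma:[-\pi/2,\pi/2]\times H^1(\R^N)\to(0,\infty]$ is continuous at $(\theta,u_0)$.
\end{thm}

In particular, all initial values in a neighborhood of $u_0$ lead to blowup for the Schr\"odinger equation. Moreover, the Ginzburg-Landau blow-up times considered in~\cite{CDW} converge to $T$.

\begin{rem}
Condition~\eqref{fDini} holds if $\|\nabla u(t)\|^2\le C|\log(T-t)|/(T-t)$ near $T$, and therefore for every solution satisfying~\eqref{fLL}. By the Cauchy-Schwarz inequality, it even suffices that
\[
\liminf_{t\uparrow T}\ |\log(T-t)|^{-2}\int_0^t\|\nabla u(s)\|^2\,ds<\infty .
\]
\end{rem}

In high dimensions we can replace~\eqref{fDini} by a condition on the rate which is optimal, in view of~\eqref{fS}.

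\begin{thm}\label{eSharp}
Suppose $N\ge6$. Let $\theta=\pm\pi/2$ and $u_0\in H^1(\R^N)$, and suppose that the solution $u$ of~\eqref{GL} blows up at time $T<\infty$. Then $\Tma$ is continuous at $(\theta,u_0)$, or else~\eqref{fPC} holds.
\end{thm}

Thus for $N\ge6$, whatever the mass, a blow-up solution which is a limit of global solutions blows up at least as fast as~\eqref{fS}. We have not been able to prove this for $N\le5$, see Section~\ref{sCmts}.

The idea of the proof of Theorem~\ref{eMain} is to use the variance identity on both sides of the time $T$. A variance truncated at distance $R$ from the points of concentration is nonnegative and almost concave. If the solution exists beyond $T$, its value at time $T-R^2$ is therefore controlled by its value near time $T$. This bounds $(R\|\nabla u(T-R^2)\|)^{-2}$, roughly, by the mass located at distance of order $R$ from these points. Such masses are summable over dyadic values of $R$. The main difficulty is that we know nothing about the number, position or motion of the points. We select them by maximizing the mass which $k$ balls can capture, and we show that they stay in place for all but a bounded number of scales. The nonlinear truncation error is handled by the exterior space-time estimate of Liu~\cite{Liu}, adapted to annuli and to all $\theta$. The dissipative terms are handled by the identities and the lifespan bound of~\cite{CDW}.

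Section~\ref{sCauchy} collects the facts we need about the Cauchy problem, and Section~\ref{sVar} introduces the truncated variance. The three theorems are proved in Sections~\ref{sMain}, \ref{sStab} and~\ref{sSharp}. Section~\ref{sCmts} describes what remains open, and the appendix contains the proof of the space-time estimate.

\section{The local Cauchy problem: $-\pi/2\le\theta\le\pi/2$}\label{sCauchy}

Set $\Tsem_\theta(t)=e^{te^{i\theta}\Delta}$. For $\Re z\ge0$, $z\neq0$, the operator $e^{z\Delta}$ is a contraction of $L^2$, and its kernel is bounded by $(4\pi|z|)^{-N/2}$. Hence it maps $L^{p'}$ to $L^p$ with norm at most $|z|^{-2/p}$. This applies to $\Tsem_\theta(t-s)$ and to $\Tsem_\theta(t)\Tsem_\theta(s)^*$, and $|te^{i\theta}+se^{-i\theta}|\ge|t-s|$ for $s,t\ge0$. The usual proof of the Strichartz estimates~\cite{Ca} therefore gives a constant $C_0=C_0(N)$ such that, if $w_t=e^{i\theta}\Delta w+F_1+F_2$ on $J=[t_1,t_2]$, then
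\begin{equation}\label{fStr}
\|w\|_{L^\infty(J,L^2)}+\|w\|_{L^p(J\times\R^N)}\le C_0\bigl(\|w(t_1)\|+\|F_1\|_{L^{p'}(J\times\R^N)}+\|F_2\|_{L^1(J,L^2)}\bigr).
\end{equation}
The local theory of the Schr\"odinger equation thus holds uniformly in $\theta$.

\begin{prop}\label{eLoc}
For $|\theta|\le\pi/2$ and $u_0\in H^1(\R^N)$, problem~\eqref{GL} has a unique maximal solution $u\in C([0,\Tma),H^1(\R^N))$.
\begin{enumerate}
\item[(i)] If $\Tma<\infty$, then $u\notin L^p((0,\Tma)\times\R^N)$. If in addition $|\theta|=\pi/2$, then $(\Tma-t)\|\nabla u(t)\|^2$ is bounded below by a positive constant.
\item[(ii)] Let $(\theta_n,u_{0,n})\to(\theta,u_0)$, let $u_n$ be the corresponding solutions, and let $\tau<\Tma$. For $n$ large, $u_n$ is defined on $[0,\tau]$ and bounded in $C([0,\tau],H^1)$, and $u_n\to u$ in $C([0,\tau],L^2\cap L^p)$. If $|\theta|=\pi/2$, then also $\|\nabla u_n(t)\|\to\|\nabla u(t)\|$ for $0\le t\le\tau$.
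\end{enumerate}
\end{prop}

\begin{proof}
Existence, uniqueness and~(i) follow from~\eqref{fStr} as in~\cite{Ka,CW,Ca}. By~\eqref{fStr} and density, the operators in Duhamel's formula are strongly continuous in $\theta$. So $u$ satisfies the integral equation for $(\theta_n,u_{0,n})$ up to an error which tends to $0$ in $L^\infty_tL^2_x\cap L^p_{t,x}$. We divide $[0,\tau]$ into intervals on which $\|u\|_{L^p_{t,x}}$ is small, and apply~\eqref{fStr} on each of them to $u_n-u$ and to $\nabla u_n$. This gives the convergence in $L^2$ and the bound in $H^1$, hence the convergence in $L^p$. If $|\theta|=\pi/2$, then $E(u_n(t))\le E(u_{0,n})\to E(u(t))$ by~\eqref{fEn} below. Together with weak lower semicontinuity, this gives the last statement.
\end{proof}

If $|\theta|<\pi/2$, then $u(t)\in C_0(\R^N)$ for $t>0$ by parabolic smoothing, so the results of~\cite{CDW} apply. We use the following ones. With $I(w)=\|\nabla w\|^2-\int|w|^p=pE(w)-\frac\alpha2\|\nabla w\|^2$, we have~\cite[Proposition~2.3]{CDW}
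\begin{gather}
E(u(t_2))+\cos\theta\int_{t_1}^{t_2}\|u_t\|^2=E(u(t_1)),\label{fEn}\\
\frac d{dt}\|u\|^2=-2\cos\theta\,I(u),\qquad |I(u)|=\Bigl|\int_{\R^N}u_t\overline u\Bigr|.\label{fMass}
\end{gather}
By~\cite[Theorem~1.1]{CDW},
\begin{equation}\label{fLife}
-\cos\theta\,E(u(t))\le\frac{\|u(t)\|^2}{\alpha p\,(\Tma-t)} .
\end{equation}
Finally, let $\Psi\in C^4(\R^N)\cap W^{4,\infty}(\R^N)$ be real-valued. By~\cite[Lemma~5.1]{CDW} and mollification of $\Psi$,
\begin{multline}\label{fV1}
\frac d{dt}\int\Psi|u|^2=2\sin\theta\,\Im\int\overline u\,\nabla\Psi\cdot\nabla u\\
+\cos\theta\int\bigl\{-2\Psi|\nabla u|^2+2\Psi|u|^p+\Delta\Psi|u|^2\bigr\}
\end{multline}
and, in the sense of distributions,
\begin{equation}\label{fV2}
\frac{d^2}{dt^2}\int\Psi|u|^2=K+2\cos\theta\,\frac{dB}{dt}-4\cos^2\theta\int\Psi|u_t|^2,
\end{equation}
where
\begin{align*}
K&=4\Re\int\langle\nabla^2\Psi\,\nabla\overline u,\nabla u\rangle-\frac{2\alpha}p\int\Delta\Psi|u|^p-\int\Delta^2\Psi|u|^2,\\
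B&=\int\Bigl\{-2\Psi|\nabla u|^2+\frac{\alpha+4}{\alpha+2}\Psi|u|^p+\Delta\Psi|u|^2\Bigr\}.
\end{align*}
For $|\theta|=\pi/2$, mass and energy are conserved, and~\eqref{fV1}--\eqref{fV2} hold without the terms containing $\cos\theta$.

The map $u\mapsto\lambda^{N/2}u(\lambda^2t,\lambda x)$ preserves the equation and the mass. After scaling and a translation in time, we will work under the assumption
\begin{equation}\label{fH}
\begin{gathered}
u\in C([-1,1],H^1(\R^N))\text{ solves the equation in~\eqref{GL}},\\
\|u(-1)\|^2\le M,\qquad E(u(-1))\le M .
\end{gathered}
\end{equation}
The dissipative terms are measured by
\[
D(J)=\cos\theta\int_J\|\nabla u(t)\|^2\,dt .
\]

\begin{lem}\label{eDiss}
There exist $M_1$ and $C$, depending only on $N$ and $M$, such that if~\eqref{fH} holds, then $\|u(t)\|^2\le M_1$ on $[-1,\frac12]$ and
\begin{equation}\label{fDiss}
D(J)\le C\bigl[\,|J|\cos\theta\,(1+M-E(u(t_2)))\bigr]^{\frac12},\qquad D(J)\le C|J|^{\frac12},
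\end{equation}
for every $J=[t_1,t_2]\subset[-1,\frac12]$.
\end{lem}

\begin{proof}
We may suppose $|\theta|<\pi/2$. By~\eqref{fMass} and~\eqref{fEn},
\begin{equation}\label{fDissu}
\bigl|\,\|u(t_2)\|-\|u(t_1)\|\,\bigr|\le\cos\theta\int_J\|u_t\|\le\bigl[\,|J|\cos\theta\,(M-E(u(t_2)))\bigr]^{\frac12}.
\end{equation}
By~\eqref{fLife}, $\cos\theta\,(M-E(u(t_2)))\le M+C\|u(t_2)\|^2$. If $|J|$ is smaller than a constant depending on $N$, we deduce that $\|u(t_2)\|\le2\|u(t_1)\|+C\sqrt M$. Iteration gives $M_1$, and then $\cos\theta\,(M-E(u(t_2)))\le C$. Next, \eqref{fMass} yields
\[
\alpha D(J)\le\|u(t_2)\|^2-\|u(t_1)\|^2+2pM|J|\cos\theta,
\]
and~\eqref{fDiss} follows from~\eqref{fDissu}.
\end{proof}

In particular, Gagliardo-Nirenberg's inequality gives
\begin{equation}\label{fGN}
\int_{\R^N}|u(t)|^p\le C\|\nabla u(t)\|^2,\qquad -1\le t\le\tfrac12 .
\end{equation}

\section{A truncated variance with several centers}\label{sVar}

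Fix a nonincreasing function $\zeta\in C^4([0,\infty))$ such that $\zeta(r)=1-(r-1)_+^5$ for $r\le\frac32$ and $\zeta(r)=0$ for $r\ge2$. Set
\[
\phi(r)=\int_0^r2s\zeta(s)\,ds,\qquad \phi_\infty=\phi(2)\in(2,4),\qquad \psi=1-\frac\phi{\phi_\infty}.
\]
We have
\begin{equation}\label{fPhi}
\min\{r,1\}^2\le\phi(r)\le\min\{r^2,4\} .
\end{equation}
The function $\psi$ is nonincreasing and vanishes on $[2,\infty)$. Moreover, $\psi\ge\frac12$ on $[0,1]$ and $\psi\le\frac34$ on $[1,\infty)$. The functions $b=2-\phi'/r=2(1-\zeta)$ and $a=2-\phi''=b-2r\zeta'$ satisfy
\begin{equation}\label{fab}
0\le b\le a,\qquad C^{-1}a(r)\le\min\{(r-1)_+,1\}^4\le Ca(r).
\end{equation}

The next estimate is a version, for annuli and for all $\theta$, of~\cite[Lemma~2.1]{Liu}. It involves only the radial derivative $u_r$, although $u$ need not be radial. We prove it in Appendix~\ref{sApp}.

\begin{lem}\label{eAnn}
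There exist $\delta_0,C>0$, depending only on $N$, with the following property. Let $u\in C(J,H^1(\R^N))$ solve the equation in~\eqref{GL} on a compact interval $J$ with $|J|\le1$. If $\int_{\{1<|x|<4\}}|u(t)|^2\le m\le\delta_0$ for $t\in J$, then
\[
\int_J\int_{\{1<|x|<3\}}a(|x|)|u|^p\le Cm+C\sqrt m\int_J\Bigl(\int_{\{1<|x|<4\}}a(|x|)|u_r|^2\Bigr)^{\frac12}.
\]
\end{lem}

Summing Gagliardo-Nirenberg's inequality over cubes of diameter $R$, we obtain
\begin{equation}\label{fGNloc}
\int_{\R^N}|w|^p\le C\Bigl(\sup_y\int_{B(y,R)}|w|^2\Bigr)^{\frac2N}\bigl(\|\nabla w\|^2+R^{-2}\|w\|^2\bigr).
\end{equation}
We fix $\delta=\delta(N)\in(0,\delta_0]$, small enough for the proof of Lemma~\ref{eVar} below and small enough that~\eqref{fGNloc} gives
\begin{equation}\label{fSmall}
\sup_y\int_{B(y,R)}|w|^2\le\delta\quad\Longrightarrow\quad\|\nabla w\|^2\le4E(w)+R^{-2}\|w\|^2 .
\end{equation}
For a finite, nonempty set $X\subset\R^N$, we write $d_X(x)=\operatorname{dist}(x,X)$.

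\begin{lem}\label{eVar}
Let $0<R\le R_0$, and let $X$ consist of at most $k$ points at mutual distances at least $10R$. Set $d=d_X$ and $\Psi=R^2\phi(d/R)$. Let $u\in C(J,H^1(\R^N))$ solve the equation in~\eqref{GL} on a compact interval $J$ with $|J|\le R^2$, and suppose that
\begin{equation}\label{fExt}
\sup_y\int_{B(y,4R_0)\cap\{d>R\}}|u(t)|^2\le\delta
\end{equation}
for $t\in J$. If $m=\sup_{t\in J}\int_{\{R<d<4R\}}|u(t)|^2$, then
\[
\int_JK\,dt\le\int_J\Bigl(16E(u)-\int_{\{d>2R\}}|\nabla u|^2+CR_0^{-2}\|u\|^2\Bigr)dt+Ckm,
\]
where $C$ depends only on $N$.
\end{lem}

\begin{proof}
By scaling we may suppose $R=1$. On $\{d<5\}$, let $u_r$ denote the radial derivative with respect to the nearest point of $X$. Since $a=b=2$ on $[2,\infty)$, the definition of $K$ and~\eqref{fab} give
\[
K\le16E(u)-2\int_{\{d<4\}}a(d)|u_r|^2-4\int_{\{d>2\}}|\nabla u|^2+C\int a(d)|u|^p+Cm .
\]
By~\eqref{fExt}, Lemma~\ref{eAnn} applies around each point of $X$. Using Young's inequality, we obtain
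\[
C\int_J\int_{\{d<3\}}a(d)|u|^p\le C'km+2\int_J\int_{\{d<4\}}a(d)|u_r|^2 .
\]
Next, let $\chi$ be a cut-off function equal to $0$ on $\{d\le2\}$ and to $1$ on $\{d\ge3\}$. Applying~\eqref{fGNloc} to $\chi u$ with radius $R_0$, we find
\[
C\int_{\{d\ge3\}}a(d)|u|^p\le C'\delta^{\frac2N}\Bigl(\int_{\{d>2\}}|\nabla u|^2+m+R_0^{-2}\|u\|^2\Bigr).
\]
The result follows if $C'\delta^{2/N}\le1$.
\end{proof}

\section{Proof of Theorem~\ref{eMain}}\label{sMain}

In this section $u$ satisfies~\eqref{fH}, and all constants depend only on $N$ and $M$. We set $\delta_1=\delta/64$ and $L=512$. We fix an integer $k_0>M_1/\delta_1$ and a number $A\ge2L$ such that
\begin{equation}\label{fA}
(1+M_1)\Bigl(\frac{2L+2}A\Bigr)^2\le\frac{\delta_1}4 .
\end{equation}
A small constant $c\in(0,\frac18]$ will be fixed in the proof of Proposition~\ref{eScale}. For $0<R\le1$ and $k\ge1$, define
\begin{gather*}
\omega(t,X,R)=\int_{\R^N}\psi\Bigl(\frac{d_X}R\Bigr)|u(t)|^2,\\
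\Omega_k(R)=\sup\Bigl\{\omega(t,X,R);\ |t|\le\frac{cR^2}2,\ 1\le\#X\le k\Bigr\}.
\end{gather*}
The quantity $\Omega_k(R)\in[0,M_1]$ is nondecreasing in $k$ and in $R$. By~\eqref{fSmall},
\begin{equation}\label{fReg}
\Omega_1(R)\le\frac\delta2\quad\Longrightarrow\quad\|\nabla u(t)\|^2\le CR^{-2}\ \text{ for }|t|\le\frac{cR^2}2 .
\end{equation}
We call an interval $[R_1,R_2]\subset(0,1]$ \emph{flat} if
\[
\Omega_1(R_1)\ge\frac{2\delta}5\quad\text{and}\quad\Omega_j(R_2)-\Omega_j(R_1)\le\frac{\delta_1}4\ \text{ for }1\le j\le k_0+1 .
\]
Its \emph{index} is the least $k\ge1$ such that $\Omega_{k+1}(R_1)-\Omega_k(R_1)\le\delta_1$. The index is at most $k_0$.

The following proposition is the main step in the proofs of all three theorems.

\begin{prop}\label{eScale}
Let $[R_1,R_2]$ be flat with index $k$, set $R_0=R_2/A$, and let $R_1\le R\le R_0$. Suppose that $|t_0|\le cR^2/2$, $1\le\#X\le k$ and
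\begin{equation}\label{fNear}
\omega(t_0,X,R)\ge\Omega_k(R_1)-\frac{\delta_1}4 .
\end{equation}
Then the points of $X$ are at mutual distances larger than $2LR_0$. Moreover, with $d=d_X$, $J=[t_0-cR^2,t_0+cR^2]$ and
\[
G(t)=\int_{\{d>2R\}}|\nabla u(t)|^2+\bigl(M-E(u(t))\bigr),
\]
we have
\begin{multline}\label{fScale}
\sup_{t\in J}\Bigl(\|\nabla u(t)\|^{-2}+\int_{\{d<R\}}d^2|u(t)|^2\Bigr)+R^2\int_JG\\
\le C\Bigl(\int_{\{d<LR\}}\min\{d,R\}^2|u(t_0)|^2+\frac{R^4}{R_0^2}+R^2D([-R^2,R^2])\Bigr).
\end{multline}
\end{prop}

\begin{proof}
Note that both terms of $G$ are nonnegative. Set $\omega(t)=\omega(t,X,R)$, $\mu=\omega(t_0)$, $s_1=2cR^2$ and $\widetilde J=[t_0-s_1,t_0+s_1]$. On $\widetilde J$ we have $|t|\le R^2$ and $|t|\le cR_2^2/2$. Until $c$ is fixed in Step~3, the constants do not depend on $c$.

\medskip\noindent{\sc Step 1. Consequences of flatness.}
Let $1\le\#Y\le j\le k_0+1$ and $t\in\widetilde J$. Since $1-\psi(r)\le r^2$, it follows from~\eqref{fA} that
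\begin{equation}\label{fCap}
\int_{\{d_Y<(2L+2)R_0\}}|u(t)|^2\le\omega(t,Y,R_2)+\frac{\delta_1}4\le\Omega_j(R_1)+\frac{\delta_1}2 .
\end{equation}
Suppose that two points of $X$ are at distance at most $2LR_0$, so that $k\ge2$. Let $Y$ be obtained by removing one of them. Then $\mu\le\Omega_{k-1}(R_1)+\delta_1/2$ by~\eqref{fCap}. Together with~\eqref{fNear}, this contradicts the minimality of $k$. The points of $X$ are therefore separated as claimed.

Next, we take $Y=X\cup\{y\}$ in~\eqref{fCap}. By the definition of $k$ and~\eqref{fNear},
\begin{equation}\label{fUp}
\omega(t)\le\int_{\{d<4R_0\}\cup B(y,4R_0)}|u(t)|^2\le\mu+2\delta_1
\end{equation}
for all $t\in\widetilde J$ and $y\in\R^N$. Recall that $1-\psi(d/R)\ge\frac14$ on $\{d>R\}$. Subtracting $\omega(t)$ from the integral in~\eqref{fUp}, we see that~\eqref{fExt} holds at every $t\in\widetilde J$ such that $\omega(t)\ge\mu-6\delta_1$.

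\medskip\noindent{\sc Step 2. The mass stays near $X$.}
Let $\Psi=R^2\phi(d/R)$ and $V(t)=\int\Psi|u(t)|^2$, so that
\[
\omega(t)=\|u(t)\|^2-\frac{V(t)}{\phi_\infty R^2}.
\]
Let $s\le s_1$ be such that $\omega\ge\mu-6\delta_1$ on $[t_0-s,t_0+s]$. Set
\begin{gather*}
\Gamma(s)=\int_{t_0-s}^{t_0+s}(s-|t-t_0|)\,G(t)\,dt,\qquad
m(s)=\sup_{|t-t_0|\le s}\int_{\{R<d<4R\}}|u(t)|^2,\\
Z=\cos\theta\int_{\widetilde J}\bigl(R^2\|\nabla u\|^2+\|u\|^2\bigr).
\end{gather*}
We integrate~\eqref{fV2} over $(t_0-\sigma,t_0+\sigma)$, apply Lemma~\ref{eVar}, and integrate in $\sigma\in(0,s)$. Since $|B|\le C(R^2\|\nabla u\|^2+\|u\|^2)$ by~\eqref{fGN}, and $16E(u)\le16M-(M-E(u))$, we obtain
\begin{equation}\label{fSec}
V(t_0+s)+V(t_0-s)-2V(t_0)+\Gamma(s)\le C\bigl(s^2R_0^{-2}+s\,m(s)+Z\bigr).
\end{equation}
By Lemma~\ref{eDiss}, the right-hand side is at most $C\sqrt c\,R^2$. By~\eqref{fMass} and~\eqref{fGN}, the oscillation of $\|u\|^2$ on $\widetilde J$ is at most $CD(\widetilde J)\le C\sqrt c$. Therefore, if $c$ is sufficiently small,
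\[
\omega(t_0+s)+\omega(t_0-s)\ge2\mu-\delta_1 .
\]
Each term on the left is at most $\mu+2\delta_1$ by~\eqref{fUp}, so each is at least $\mu-3\delta_1$. By continuity, $\omega\ge\mu-3\delta_1$ on all of $\widetilde J$, and~\eqref{fSec} holds for every $s\le s_1$. Since $\mu\ge2\delta/5-\delta_1/4$, we conclude that
\begin{equation}\label{fLow}
\int_{\{d<2R\}}|u(t)|^2\ge\frac\delta4,\qquad t\in\widetilde J .
\end{equation}
By H\"older's inequality and~\eqref{fGN}, for every $\lambda>0$,
\begin{equation}\label{fUnc}
\int_{\{d<\lambda\}}|u(t)|^2\le C\bigl(\lambda\|\nabla u(t)\|\bigr)^{\frac4p}.
\end{equation}
Hence $\|u\|^2\le CR^2\|\nabla u\|^2$ on $\widetilde J$, and so
\begin{equation}\label{fZ}
Z\le CR^2D([-R^2,R^2]).
\end{equation}

\medskip\noindent{\sc Step 3. Removal of the distant mass.}
Fix a smooth function $0\le\eta_0\le1$ with $\eta_0=1$ on $[0,\frac12]$, $\eta_0=0$ on $[1,\infty)$ and $|\eta_0'|\le3$. Set $\eta=\eta_0(d/(LR))$ and
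\[
U(t)=\int\Psi\eta^2|u(t)|^2,\qquad S(s)=\sup_{|t-t_0|\le s}U(t).
\]
We have $R^2m(s)\le S(s)$ and $V-U=\phi_\infty R^2\int(1-\eta^2)|u|^2$. By~\eqref{fV1} and the Cauchy-Schwarz inequality,
\[
\Bigl|\frac d{dt}(V-U)\Bigr|\le\frac{48}L\sqrt{UG}+C\cos\theta\bigl(R^2\|\nabla u\|^2+\|u\|^2\bigr).
\]
Let $P$ denote the expression in parentheses on the right-hand side of~\eqref{fScale}. By~\eqref{fPhi}, $U(t_0)\le4P$. It follows from~\eqref{fSec} and~\eqref{fZ} that, for $0\le s\le s_1$,
\[
U(t_0+s)+U(t_0-s)+\Gamma(s)\le C_1P+2cC_1S(s)+\frac{48}L\int_{t_0-s}^{t_0+s}\sqrt{UG}.
\]
The right-hand side is nondecreasing in $s$, so it bounds both $S(s)$ and $\Gamma(s)$. We now fix $c$, as small as required in Step~2 and such that $8cC_1\le1$. Since $192/L\le\frac12$, we obtain
\[
S(s)+\Gamma(s)\le4C_1P+\frac12\int_{t_0-s}^{t_0+s}\sqrt{UG}.
\]
We integrate this inequality in $s\in(0,s_1)$. With $\ell(t)=s_1-|t-t_0|$, the result is
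\[
\frac12\int_{\widetilde J}\bigl(S(|t-t_0|)+\ell^2G\bigr)dt\le4C_1s_1P+\frac12\int_{\widetilde J}\ell\sqrt{UG}\,dt .
\]
The last term is at most half of the left-hand side. Since $S$ is nondecreasing and $\ell\ge s_1/2$ on $J$, we deduce that
\begin{equation}\label{fUG}
\sup_JU+R^2\int_JG\le CP .
\end{equation}

It remains to estimate $\|\nabla u\|^{-2}$. By~\eqref{fPhi}, $\int_{\{d<2R\}}d^2|u|^2\le4U$. Let $\lambda^2=32U(t)/\delta$. By~\eqref{fLow} and Chebyshev's inequality, $\int_{\{d<\lambda\}}|u(t)|^2\ge\delta/8$. Thus $\|\nabla u(t)\|^{-2}\le CU(t)$ by~\eqref{fUnc}, and~\eqref{fScale} follows from~\eqref{fUG}.
\end{proof}

\begin{proof}[Proof of Theorem~$\ref{eMain}$]
Replacing $u$ by $T^{N/4}u(T+Tt,\sqrt T\,x)$, we may suppose~\eqref{fH}. We must bound $\int_{-1}^0f$, where
\[
f(t)=\frac{\|\nabla u(t)\|^2}{1+t^2\|\nabla u(t)\|^4}\le\min\Bigl\{\|\nabla u(t)\|^2,\ \frac1{2|t|},\ \frac1{t^2\|\nabla u(t)\|^2}\Bigr\}.
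\]
The interval $(-1,-c/2)$ contributes at most a constant. Since $u$ is continuous in $L^2$, $\Omega_1(R)\to0$ as $R\to0$. Hence
\[
R_*=\sup\{R\in(0,1];\ \Omega_1(R)\le\delta/2\}>0 .
\]
By~\eqref{fReg}, the interval $(-cR_*^2/2,0)$ also contributes at most a constant. On the remaining interval we set $t=-cR^2/2$. It then suffices to prove that
\begin{equation}\label{fBeta}
\int_{R_*}^1\beta(R)\frac{dR}R\le C,\quad\text{where}\quad\beta(R)=\min\bigl\{1,\ R^{-2}\|\nabla u(-cR^2/2)\|^{-2}\bigr\}.
\end{equation}

The function $\Theta=\Omega_1+\dots+\Omega_{k_0+1}$ is nondecreasing and at most $(k_0+1)M_1$. The sets
\[
\Bigl\{R\in(R_*,1];\ \frac{j\delta_1}4\le\Theta(R)<\frac{(j+1)\delta_1}4\Bigr\},\qquad j=0,1,\dots,
\]
thus divide $(R_*,1]$ into a bounded number of intervals, and every compact subinterval of one of them is flat. So we need only bound the integral in~\eqref{fBeta} over a flat interval $[R_1,R_2]$.

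Let $k$ be its index and $R_0=R_2/A$. The values $R\ge R_0$ contribute at most $\log A$. Given $R\in[R_1,R_0]$, choose $|t_0|\le cR^2/2$ and $X$ with $\#X\le k$ such that
\[
\omega(t_0,X,R)\ge\Omega_k(R)-R^2 .
\]
Then~\eqref{fNear} holds, because $R^2\le A^{-2}\le\delta_1/4$. The function $\psi(r/(2L))-\psi(r)$ is nonnegative, and by~\eqref{fPhi} it is at least $\frac18\min\{r,1\}^2$ for $r\le L$. Therefore
\begin{align*}
\frac1{8R^2}\int_{\{d_X<LR\}}\min\{d_X,R\}^2|u(t_0)|^2&\le\omega(t_0,X,2LR)-\omega(t_0,X,R)\\
&\le\Omega_k(2LR)-\Omega_k(R)+R^2 .
\end{align*}
The time $-cR^2/2$ belongs to $[t_0-cR^2,t_0+cR^2]$. Hence~\eqref{fScale} and~\eqref{fDiss} yield
\[
\beta(R)\le C\Bigl(\Omega_k(2LR)-\Omega_k(R)+\frac{R^2}{R_0^2}+R\Bigr).
\]
We integrate over $[R_1,R_0]$ with respect to $dR/R$. The first two terms telescope and contribute at most $M_1\log(2L)$. The last two contribute at most a constant. This proves~\eqref{fBeta}.
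\end{proof}

\section{Proof of Theorem~\ref{eStab}}\label{sStab}

Suppose that $T=\Tma(\theta,u_0)<\infty$ and that $\Tma$ is not continuous at $(\theta,u_0)$. By Proposition~\ref{eLoc}~(ii), $\Tma$ is lower semicontinuous. So there exist $\tau\in(0,T)$ and $(\theta_n,u_{0,n})\to(\theta,u_0)$ such that $\Tma(\theta_n,u_{0,n})>T+\tau$. The corresponding solutions $u_n$ are bounded in $H^1(\R^N)$ at time $T-\tau$. We map $[T-\tau,T+\tau]$ to $[-1,1]$ by translation and scaling. Then every $u_n$ satisfies~\eqref{fH} with the same $M$, and $u$ blows up at $t=0$. Since $|\theta|=\pi/2$,
\begin{equation}\label{fConv}
\|\nabla u_n(t)\|\to\|\nabla u(t)\|,\qquad -1\le t<0 .
\end{equation}
Theorem~\ref{eMain} and Fatou's lemma give
\[
\int_{-1}^0\frac{\|\nabla u(t)\|^2}{1+t^2\|\nabla u(t)\|^4}\,dt\le C_* .
\]
By Proposition~\ref{eLoc}~(i), the denominator is at most $Ct^2\|\nabla u(t)\|^4$. The integral in~\eqref{fDini} is therefore finite, a contradiction. \qed

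\begin{rem}
$\Tma$ is continuous at every point where $|\theta|<\pi/2$. Indeed, in the above setting, \eqref{fDiss} and~\eqref{fGN} would then bound $u_n$ in $L^p((-1,0)\times\R^N)$, contrary to Proposition~\ref{eLoc}. It is also continuous wherever it is infinite. Thus its only possible discontinuities are at blow-up solutions of the Schr\"odinger equation for which~\eqref{fDini} fails.
\end{rem}

\section{Proof of Theorem~\ref{eSharp}}\label{sSharp}

Suppose that $\Tma$ is not continuous at $(\theta,u_0)$, and normalize $u$ and $u_n$ as in Section~\ref{sStab}. By conjugation we may suppose $\theta=\pi/2$. We must show that
\begin{equation}\label{fGoal}
\|\nabla u(t)\|^{-2}\le Ct^2
\end{equation}
for small $t<0$. Quantities associated with $u_n$ carry the index $n$. Constants may now depend on the sequence, and we pass to subsequences without comment. We write $B_\rho=B(0,\rho)$.

\medskip\noindent{\sc Step 1. One set of centers for all scales.}
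By Helly's theorem, $\Omega^n_j$ converges pointwise to a nondecreasing function $\Omega^\infty_j$ for $j\le k_0+1$. Let $m_j=\Omega^\infty_j(0^+)$. Since $u$ blows up, \eqref{fReg} and~\eqref{fConv} show that $m_1\ge\delta/2$. Choose $R_2$ such that $\Omega^\infty_j(R_2)\le m_j+\delta_1/8$, and $r_n\to0$ such that $\Omega^n_j(r_n)\to m_j$, for all $j\le k_0+1$. For $n$ large, $[r_n,R_2]$ is flat for $u_n$, and we may suppose that its index $k$ does not depend on $n$.

Choose $|t_n|\le cr_n^2/2$ and $X_n=\{x_n^1,\dots,x_n^{k'}\}$, with $k'\le k$ fixed, such that
\[
\omega_n(t_n,X_n,r_n)\ge\Omega^n_k(r_n)-r_n .
\]
Set $d_n=d_{X_n}$ and $R_0=R_2/A$. For $n$ large, Proposition~\ref{eScale} applies to $(t_n,X_n)$ at every scale $R\in[r_n,R_0]$. Using Helly's theorem again, we define for $0<R\le R_0$
\[
H_n(R)=R^4+\int_{\{d_n<R\}}d_n^2|u_n(t_n)|^2,\qquad H(R)=\lim_{n\to\infty}H_n(R).
\]
We have $\psi(d_n/R)-\psi(d_n/r_n)\ge\frac12$ on $\{2r_n\le d_n<R\}$. Consequently
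\begin{equation}\label{fLittle}
H(R)\le R^4+2R^2\bigl(\Omega_k^\infty(R)-m_k\bigr)=o(R^2)\quad\text{as }R\to0 .
\end{equation}

Let $\tau_0=cR_0^2/2$. Estimate~\eqref{fScale} with $R=R_0$ bounds the integral of $M-E(u_n)$ over $[\tau_0,3\tau_0/2]$. Since the energy is nonincreasing, $E(u_n(\tau_0))$ is bounded below. As $\cos\theta_n\to0$, the first inequality in~\eqref{fDiss} gives
\[
D_n:=D_n([-\tau_0,\tau_0])\to0 .
\]
Let $R\le R_3:=\min\{R_0/L,\sqrt{\tau_0}\}$. For $n$ large depending on $R$, \eqref{fScale} now yields
\begin{multline}\label{fStar}
\sup_{|t-t_n|\le cR^2}\Bigl(\|\nabla u_n\|^{-2}+\int_{\{d_n<R\}}d_n^2|u_n|^2\Bigr)\\
+R^2\int_{t_n-cR^2}^{t_n+cR^2}\int_{\{d_n>2R\}}|\nabla u_n|^2\le CH(LR),
\end{multline}
with $C$ independent of $R$. If $H(R)\le CR^4$, then~\eqref{fGoal} follows by taking $cR^2=2|t|$ and using~\eqref{fConv}. We therefore suppose that $H(R)/R^4$ is unbounded, and we derive a contradiction.

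\medskip\noindent{\sc Step 2. Rescaling.}
For $l\ge1$, the supremum of $H(R)/(R^4+R/l)$ over $(0,R_0]$ is finite, and it tends to infinity with $l$. Let $R_l'$ be a point at which at least half of this supremum is attained, and write $\lambda_l=R_l'$. Then $H(\lambda_l)/\lambda_l^4\to\infty$, so that $\lambda_l\to0$, and
\[
H(\rho\lambda_l)\le2\max\{\rho,\rho^4\}H(\lambda_l)\quad\text{whenever }\rho\lambda_l\le R_0 .
\]
From now on $\rho$ ranges over the integer powers of $2$. We may suppose that $h(\rho)=\lim H(\rho\lambda_l)/H(\lambda_l)$ exists for each $\rho$. Thus
\begin{equation}\label{fh}
h(1)=1,\qquad h(\rho)\le2\max\{\rho,\rho^4\}.
\end{equation}
Set $\gamma_l=H(\lambda_l)^{1/2}/\lambda_l$, which tends to $0$ by~\eqref{fLittle}. We choose $n=n(l)\to\infty$ so large that $D_n\le\gamma_l^2/l$ and that the following holds: for each $R=\rho\lambda_l\le R_3$ with $1/l\le\rho\le l$, estimate~\eqref{fStar} is valid and $|H_n(R)-H(R)|\le H(\lambda_l)/l$. Define $z_l=(z_l^1,\dots,z_l^{k'})$ by
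\[
z_l^j(t,x)=\gamma_l^{-1}\lambda_l^{N/2}\,u_n(t_n+\lambda_l^2t,\ x_n^j+\lambda_lx).
\]
Each component solves
\begin{equation}\label{fzl}
e^{-i\theta_n}\partial_tz_l^j=\Delta z_l^j+\gamma_l^\alpha|z_l^j|^\alpha z_l^j .
\end{equation}
The points of $X_n$ are at mutual distances larger than $2LR_0$. Hence, for each $\rho$, as $l\to\infty$,
\begin{equation}\label{fzu}
\int_{B_\rho}|x|^2|z_l(0)|^2\to h(\rho)
\end{equation}
and
\begin{equation}\label{fzd}
\sup_{|t|\le c\rho^2}\int_{B_\rho}|x|^2|z_l|^2+\rho^2\int_{-c\rho^2}^{c\rho^2}\int_{\{2\rho<|x|<R_0/\lambda_l\}}|\nabla z_l|^2\le Ch(L\rho)+o(1).
\end{equation}

\medskip\noindent{\sc Step 3. The limit is a free wave of finite energy.}
By~\eqref{fzd}, $z_l$ is bounded in $L^\infty_\Loc(\R,L^2_\Loc(\R^N\setminus\{0\}))$. Since $\alpha\le1$, the nonlinear term in~\eqref{fzl} tends to $0$ in $L^\infty_\Loc(\R,L^1_\Loc(\R^N\setminus\{0\}))$. By Ascoli's theorem, $z_l(t)\rightharpoonup z(t)$ in $L^2_\Loc(\R^N\setminus\{0\})$, locally uniformly in $t$. The limit solves $z_t=i\Delta z$ for $x\ne0$, and
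\begin{equation}\label{fzt}
\sup_{|t|\le c\rho^2}\int_{B_\rho}|x|^2|z|^2+\rho^2\int_{-c\rho^2}^{c\rho^2}\int_{\{|x|>2\rho\}}|\nabla z|^2\le Ch(L\rho).
\end{equation}
In particular, $z(t)$ is integrable near the origin, and $z\in C(\R,\mathcal S'(\R^N))$.

We claim that the equation holds across $x=0$. If a test function is multiplied by $1-\eta_0(|x|/s)$, the terms containing derivatives of the cut-off are bounded by the integral, over a bounded time interval, of
\begin{equation}\label{fRem}
Cs^{-2}\int_{\{s/2<|x|<s\}}|z(t)|\le Cs^{\frac N2-3}\Bigl(\int_{B_s}|x|^2|z(t)|^2\Bigr)^{\frac12}.
\end{equation}
Since $N\ge6$, this integral tends to $0$ with $s$, by dominated convergence. Thus $z(t)=e^{it\Delta}z(0)$.

Let $\widetilde z$ be the convolution of $z$ in $x$ with a nonnegative mollifier supported in $B_1$. By~\eqref{fzt}, $\nabla\widetilde z(t)\in L^2(\R^N)$ for some $t$. This then holds for all $t$, with constant norm. By the dispersive estimate and density, $\|\nabla\widetilde z(t)\|_{L^2(B_{3\rho})}\to0$ as $\rho\to\infty$, uniformly for $|t|\ge\rho^{3/2}$. Therefore
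\[
\|\nabla\widetilde z(0)\|^2=\lim_{\rho\to\infty}\frac1{2c\rho^2}\int_{-c\rho^2}^{c\rho^2}\int_{\{|x|>3\rho\}}|\nabla\widetilde z|^2 .
\]
We apply~\eqref{fzt} and~\eqref{fh}, and we let the mollifier tend to the Dirac mass. This gives
\begin{equation}\label{fzq}
\|\nabla z(0)\|^2\le C\liminf_{\rho\to\infty}\rho^{-4}h(\rho)<\infty .
\end{equation}
So $z(0)$ is the sum of a constant and an element of $\dot H^1(\R^N)\subset L^{2N/(N-2)}(\R^N)$. The constant vanishes, because $\int_{B_\rho}|x|^2|z(0)|^2\le C\rho^4$ for $\rho\ge1$. Hence $z\in C(\R,\dot H^1(\R^N))$.

\medskip\noindent{\sc Step 4. Conclusion.}
Let $\chi\in C^\infty_{\mathrm c}(\R^N\setminus\{0\})$ be real-valued, and choose $\rho$ such that $\chi$ is supported in $\{|x|>2\rho\}$. On $[-c\rho^2,c\rho^2]$, and near the support of $\chi$, the sequence $z_l$ is bounded in $L^2_tH^1_x$ and converges in $C_tH^{-1}_x$. So it converges in $L^2_{t,x}$. Moreover, by~\eqref{fV1}, \eqref{fGN} and~\eqref{fzd},
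\[
\Bigl|\int\chi|z_l(t)|^2-\int\chi|z_l(0)|^2\Bigr|\le C_\chi\bigl(|t|^{\frac12}+\gamma_l^{-2}D_n+\cos\theta_n\bigr)
\]
on this interval. We average over $t\in(0,s)$, and let $l\to\infty$ and then $s\to0$. Since $z$ is continuous in $L^2_\Loc$, we find that $\int\chi|z_l(0)|^2\to\int\chi|z(0)|^2$. Because $h(\rho)\to0$ as $\rho\to0$, it now follows from~\eqref{fzu} that
\[
h(\rho)=\int_{B_\rho}|x|^2|z(0)|^2 .
\]
By Hardy's inequality, $z(0)/|x|\in L^2(\R^N)$. By dominated convergence,
\[
\rho^{-4}h(\rho)=\int_{B_\rho}\Bigl(\frac{|x|}\rho\Bigr)^4\frac{|z(0)|^2}{|x|^2}\to0\quad\text{as }\rho\to\infty .
\]
Thus $z(0)=0$ by~\eqref{fzq}, which contradicts $h(1)=1$. \qed

\section{Comments on the hypotheses of Theorems~\ref{eStab} and~\ref{eSharp}}\label{sCmts}

The example~\eqref{fS} is a point of discontinuity of $\Tma$ for which $(T-t)\|\nabla u(t)\|$ has a finite, positive limit. So~\eqref{fDini} cannot be omitted from Theorem~\ref{eStab}, and the rate in Theorem~\ref{eSharp} cannot be improved.

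The essential use of $N\ge6$ is in~\eqref{fRem}. If $N\le5$, the fundamental solution of the Laplacian is locally square integrable against $|x|^2$. The bound~\eqref{fzt} then allows the equation for $z$ to carry a source supported at $x=0$, and we cannot exclude this. For $N\le5$, Theorem~\ref{eStab} therefore leaves open the stability of blow-up solutions which satisfy neither~\eqref{fDini} nor~\eqref{fPC}. We do not know whether such solutions exist. Under the hypotheses of~\cite{Ra}, they do not.

Our theorems assert that nearby solutions blow up at nearby times. Unlike the results of~\cite{Ra} near the ground state, they do not give the blow-up rate of these solutions. Finally, we do not know whether $\Tma(\theta,u_0)\to\Tma(\pi/2,u_0)$ for every fixed $u_0$. The discontinuity at~\eqref{fS} is produced by varying the initial value.

\appendix

\section{Proof of Lemma~\ref{eAnn}}\label{sApp}

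The argument is that of Liu~\cite{Liu}, with~\eqref{fStr} in place of the Strichartz estimate for the Schr\"odinger group. We may suppose $0<m\le1$. For $0<h\le1$, set
\[
\mathcal A_h=\{1+h<|x|<4-h\},\qquad Y(h)=\int_J\int_{\mathcal A_h}|u|^p .
\]
Let $Y^*=\sup_hh^3Y(h)$, which is finite, and let
\[
F(t)=\Bigl(\int_{\{1<|x|<4\}}a(|x|)|u_r|^2\Bigr)^{\frac12}.
\]
Choose a radial cut-off function $0\le\chi\le1$, equal to $1$ on $\mathcal A_h$ and supported in $\mathcal A_{h/2}$, with $|\chi'|\le C/h$ and $|\Delta\chi|\le C/h^2$. Then
\[
e^{-i\theta}(\chi u)_t=\Delta(\chi u)+\chi|u|^\alpha u-g,\qquad g=2\chi'u_r+u\Delta\chi .
\]
By~\eqref{fab}, $a\ge h^4/C$ on $\mathcal A_{h/2}$, so that
\begin{equation}\label{fg}
\|g(t)\|\le Ch^{-3}\bigl(F(t)+\sqrt m\bigr).
\end{equation}
We divide $J$ into consecutive intervals $J'$ such that
\[
\int_{J'}\int_{\mathcal A_{h/2}}|u|^p+\sqrt m\int_{J'}\|g\|\le m,
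\]
with equality except perhaps on the last one. Since $p'<2$, estimate~\eqref{fStr} gives
\[
\|\chi u\|_{L^p(J'\times\R^N)}\le C_0\bigl(2\sqrt m+m^{1/p'}\bigr)\le3C_0\sqrt m .
\]
Summing the $p$-th powers over the intervals, we obtain
\[
Y(h)\le Cm^{\frac p2}\Bigl(1+\frac{Y(h/2)}m+\frac1{\sqrt m}\int_J\|g\|\Bigr).
\]
We multiply by $h^3$, use~\eqref{fg} and take the supremum over $h$. This yields
\[
Y^*\le Cm+8Cm^{\frac2N}Y^*+C\sqrt m\int_JF .
\]
If $\delta_0$ is sufficiently small, the second term on the right is at most $Y^*/2$. Finally, by~\eqref{fab} and Fubini's theorem,
\[
\int_J\int_{\{1<|x|<3\}}a(|x|)|u|^p\le C\int_0^1h^3Y(h)\,dh\le CY^*,
\]
which proves the lemma. \qed

\end{document}
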